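\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,parskip}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qad}{q_{\mathrm{ad}}}
\newcommand{\qna}{q_{\mathrm{na}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\allowdisplaybreaks

\title{Optimal Trace Estimation at Every Confidence Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

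\begin{document}
\maketitle

\begin{abstract}
How many matrix-vector products are needed to estimate the trace of an $n\times n$ positive semidefinite matrix to relative error $\eps$ with failure probability $\delta$? Write $L=\log(1/\delta)$. Jiang, Pham, Woodruff and Zhang showed that $O(\sqrt L/\eps+L)$ non-adaptive products suffice, and gave a non-adaptive lower bound that is smaller by a factor of up to $\log L$. We close this gap by improving the upper bound. For all $n$, all $\eps\le 1/2$ and all $\delta\le1/3$, the query complexity is
\[
\Theta\Big(\min\Big\{n,\ \frac{\sqrt L}{\eps}+\frac{L}{\log L}\Big\}\Big),
\]
with or without adaptivity, and the Gaussian versions of Hutch++ and NA-Hutch++ attain it. Whenever the term $L/\log L$ dominates $\sqrt L/\eps$, we also find the leading constant. In large dimension the complexity is $(1+o(1))L/\log(\eps L)$ for adaptive algorithms and $(2+o(1))L/\log(\eps L)$ for non-adaptive ones. Adaptivity therefore saves a factor of exactly two, and two rounds of queries realize the whole saving. Both results extend to indefinite matrices with error measured in the Schatten $p$-norm, $1\le p\le2$.
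\end{abstract}

\section{Introduction}

Log-determinants of kernel matrices, triangle counts of graphs and spectral densities of Hessians are all traces of matrices that are expensive to form but cheap to apply to a vector~\cite{US18}. The \emph{matrix-vector product model} describes this situation. An algorithm submits vectors $v$, receives $Av$, and is charged for the number of queries. For a positive semidefinite (PSD) matrix $A$, it must return a number in $(1\pm\eps)\tr(A)$ with probability at least $1-\delta$. The algorithm is \emph{non-adaptive}, or a \emph{sketch}, if it chooses all its queries before seeing any response. Throughout the paper, $L=\log(1/\delta)$.

Hutchinson's estimator~\cite{Hut90} is $H_\ell(A)=\frac1\ell\tr(G^TAG)$ for a random $n\times\ell$ matrix $G$, which we take to be Gaussian. It succeeds with $\ell=O(L/\eps^2)$ queries~\cite{AT11,RA15}. Meyer, Musco, Musco and Woodruff~\cite{MMMW21} reduced the cost by subtracting a low-rank approximation of $A$ and applying $H_\ell$ only to the residual. Their adaptive algorithm \texttt{Hutch++} uses $O(\sqrt L/\eps+L)$ queries. Jiang, Pham, Woodruff and Zhang~\cite{JPWZ21} proved the same bound for the non-adaptive version \texttt{NA-Hutch++}, and gave a non-adaptive lower bound of $\Omega(\sqrt L/\eps+L/\log L)$.

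Algorithms~\ref{alg:ad} and~\ref{alg:na} display the two methods with one additional parameter, the number $r$ of singular vectors kept from the first sketch. The choice $r=s$ gives the published algorithms.

\begin{algorithm}[ht]
\caption{Truncated \texttt{Hutch++}: $s+r+\ell$ queries in two rounds}
\label{alg:ad}
\begin{algorithmic}[1]
\STATE Draw independent standard Gaussian matrices $S\in\R^{n\times s}$ and $G\in\R^{n\times\ell}$. Query $AS$.
\STATE Let the columns of $Q$ be the leading $\min\{r,\rank(AS)\}$ left singular vectors of $AS$.
\STATE Put $P=I-QQ^T$. Query $AQ$ and $APG$.
\RETURN $t=\tr(Q^TAQ)+\frac1\ell\tr(G^TPAPG)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Truncated \texttt{NA-Hutch++} for symmetric $A$: $s+s'+\ell$ non-adaptive queries}
\label{alg:na}
\begin{algorithmic}[1]
\STATE Draw independent standard Gaussian matrices $S\in\R^{n\times s}$, $R\in\R^{n\times s'}$ and $G\in\R^{n\times\ell}$.
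\STATE Query $AS$, $AR$ and $AG$.
\STATE Let the columns of $Q$ be the leading $\min\{r,\rank(AS)\}$ left singular vectors of $AS$.
\STATE Put $\widetilde A=Q(R^TQ)^\dagger(AR)^T$.
\RETURN $t=\tr(\widetilde A)+\frac1\ell\tr(G^T(A-\widetilde A)G)$.
\end{algorithmic}
\end{algorithm}

These results leave two questions. The first is whether the additive term is $L$ or $L/\log L$. This is the question of whether $m$ queries can fail with probability much smaller than $e^{-O(m)}$. The second is whether adaptivity helps at high confidence. We answer both.

\subsection{Our Contributions}

We treat the more general guarantee $|t-\tr(A)|\le\eps\|A\|_p$ studied in~\cite{WZZ22}, where $\|A\|_p$ is the Schatten $p$-norm and $1\le p\le2$. Relative error on PSD matrices is the case $p=1$. Let $\qad$ and $\qna$ be the least numbers of adaptive and non-adaptive queries that achieve this guarantee, with probability at least $1-\delta$, on every $n\times n$ PSD matrix.

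\textbf{The Optimal Query Complexity.} The additive term $L$ can be improved, and no new algorithm is needed for this.

\begin{theorem}\label{thm:order}
For all $n\ge1$, $p\in[1,2]$, $\eps\in(0,1/2]$ and $\delta\in(0,1/3]$, both $\qad$ and $\qna$ are
\[
\Theta\left(\min\left\{n,\ \Big(\frac{\sqrt{\log(1/\delta)}}{\eps}\Big)^{p}+\frac{\log(1/\delta)}{\log\log(1/\delta)}\right\}\right),
\]
with absolute implied constants. The second expression in the minimum is attained by \texttt{Hutch++} and by \texttt{NA-Hutch++} with Gaussian test vectors.
\end{theorem}

The lower bound thus holds for adaptive real-valued queries and in every dimension. Proposition~\ref{prop:large} determines the complexity of relative error in the remaining range $1/2<\eps<1$.

\textbf{The Leading Constant and the Value of Adaptivity.} Where the second term dominates, we determine both complexities asymptotically, and they differ.

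\begin{theorem}\label{thm:sharp}
Let $n,p,\eps,\delta$ vary in the ranges of Theorem~\ref{thm:order} so that $(\sqrt L/\eps)^p=o(L/\log L)$. Then
\[
\qad=(1+o(1))\min\Big\{n,\frac{L}{\log(\eps L^{1/p})}\Big\},\qquad
\qna=(1+o(1))\min\Big\{n,\frac{2L}{\log(\eps L^{1/p})}\Big\}.
\]
The adaptive bound is attained with two rounds of queries.
\end{theorem}

For example, fix $\eps$, take $p=1$ and let $n$ be large. The smallest failure probability achievable with $m$ queries is then $m^{-(1+o(1))m}$ with adaptivity and $m^{-(1/2+o(1))m}$ without it.

In both theorems the adaptive upper bound holds for all square matrices, and the non-adaptive upper bound holds for all symmetric matrices. The lower bounds use only PSD matrices.

\subsection{Related Work}

Table~\ref{tab:bounds} compares the known bounds. The closest works are~\cite{JPWZ21} and the subsequent paper of Woodruff, Zhang and Zhang~\cite{WZZ22}. The latter proves the upper bound $O((\sqrt L/\eps)^p+L)$, and an adaptive lower bound of $\Omega((\sqrt L/\eps)^p)$ for $\eps<L^{1/2-1/p}$. It also proves an adaptive lower bound of $\Omega(L/(b+\log L))$ when query entries have $b$ bits, which gives nothing for real-valued queries.

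In both papers the lower bound $\Omega(\sqrt L/\eps)$ is proved for $\eps=O(1/\sqrt L)$. This term remains the larger one until $\eps$ is about $\log L/\sqrt L$, and our proof covers that window as well. For constant $\delta$, the optimality of $1/\eps$ is discussed in~\cite{MMMW21,Mey24}. Later estimators include Nystr\"om++~\cite{PCK22}, for which the bound is again $O(\sqrt L/\eps+L)$, and XTrace~\cite{ETW24}. Liu and Qu~\cite{LQ26} found an exact high-confidence constant for a different task, certifying a low-rank approximation, whose cost is linear in $L$.

\begin{table}[ht]
\centering
\scalebox{0.88}{
\begin{tabular}{|c|c|c|}
\hline
Source & Query complexity & Algorithms\\ \hline
\multicolumn{3}{|c|}{\textbf{Upper bounds}}\\ \hline
\cite{AT11,RA15} & $O(L/\eps^2)$ & non-adaptive\\
\cite{MMMW21} & $O(\sqrt L/\eps+L)$ & adaptive\\
\cite{JPWZ21,PCK22} & $O(\sqrt L/\eps+L)$ & non-adaptive\\
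\textbf{This work} & $O(\sqrt L/\eps+L/\log L)$ & non-adaptive\\ \hline
\multicolumn{3}{|c|}{\textbf{Lower bounds}}\\ \hline
\cite{JPWZ21,WZZ22} & $\Omega(\sqrt L/\eps)$ for $\eps=O(1/\sqrt L)$ & adaptive\\
\cite{JPWZ21} & $\Omega(L/\log L)$ & non-adaptive\\
\cite{WZZ22} & $\Omega(L/(b+\log L))$ & adaptive, $b$-bit queries, square inputs\\
\textbf{This work} & $\Omega(\sqrt L/\eps+L/\log L)$ & adaptive\\ \hline
\multicolumn{3}{|c|}{\textbf{Asymptotics for $\eps\sqrt L/\log L\to\infty$}}\\ \hline
\textbf{This work} & $(1+o(1))L/\log(\eps L)$ & adaptive\\
\textbf{This work} & $(2+o(1))L/\log(\eps L)$ & non-adaptive\\ \hline
\end{tabular}}
\caption{Bounds for $p=1$, $\eps\le1/2$ and large $n$, with $L=\log(1/\delta)$.}
\label{tab:bounds}
\end{table}

Several of our tools come from earlier work. Expressing the error of a range finder through a Gaussian pseudoinverse is the method of Halko, Martinsson and Tropp~\cite{HMT11}. They also observed that superexponentially small failure probabilities are available at the price of polynomial factors in the approximation error. The regression step of Algorithm~\ref{alg:na} comes from~\cite{CW09,TYUC17}. Lemma~\ref{lem:coords} is a version for Lebesgue measure of the conditioning lemmas for Wigner and Wishart matrices in~\cite{SER18,BHSW20}, and Section~\ref{sec:case1} follows the Wishart method of~\cite{BHSW20,Mey24}. The idea of hiding a rank-one spike from the queries is from~\cite{JPWZ21}.

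\section{Problem Setting}

\textbf{Notation.} Logarithms are natural. Since $\delta\le1/3$, we have $L>1$ and $\log L>0.09$. We write $\|\cdot\|_{\op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $M^\dagger$ for the pseudoinverse, and $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a symmetric matrix. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries. The space $\Sym_N$ of symmetric $N\times N$ matrices carries the Lebesgue measure $\vol$ on the entries on and above the diagonal. The letters $c,C$ denote positive constants that may change from line to line.

\textbf{Model.} Arithmetic is exact. The queries and the output of an algorithm are Borel functions of its random seed and of the responses received so far. An $m$-query algorithm makes at most $m$ queries on every run. It is \emph{$(\eps,\delta)$-correct} if $\Pr[|t-\tr(A)|>\eps\|A\|_p]\le\delta$ for every $n\times n$ PSD matrix $A$.

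Querying the standard basis shows $\qad\le\qna\le n$. At least one query is needed, because no output is valid for both $0$ and $I$. The standard facts that we use are stated in Appendix~\ref{app:facts}.

\section{An Improved Analysis of \texttt{Hutch++} and \texttt{NA-Hutch++}}
\label{sec:upper}

All our upper bounds for $\eps\le1/2$ follow from one inequality. Here $k$ is a target rank and $d$ is the amount of oversampling. Both appear only in the analysis.

\begin{theorem}\label{thm:upper}
Let $\beta\in(0,1)$. Run Algorithm~\ref{alg:ad} on a square matrix $A$, or Algorithm~\ref{alg:na} on a symmetric matrix $A$, with at most $m$ queries in total. Suppose that integers $k\ge2$ and $d\ge4$ satisfy
\[
k\le r\le s,\qquad s\ge k+d,\qquad \min\{k,d,\ell\}\ge\beta m,
\]
and, for Algorithm~\ref{alg:na}, also $s'\ge r+d$. Then for all $x\ge1$ and $p\in[1,2]$, with probability at least $1-e^{-x}$,
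\[
|t-\tr(A)|\le \frac{C_\beta}{m^{1/p}}\left(\sqrt x+\Big(1+\frac xm\Big)^3e^{x/d}\right)\|A\|_p ,
\]
where $C_\beta$ depends only on $\beta$.
\end{theorem}

The earlier analyses require $x=O(m)$. Theorem~\ref{thm:upper} shows that the term $\sqrt x$ dominates until $x$ is a constant multiple of $m\log m$.

\begin{corollary}\label{cor:published}
Fix the fractions of the queries that \texttt{Hutch++} or \texttt{NA-Hutch++} spends on its three parts, with $s<s'$ in the latter case. For $\eps\le1/2$ and $\delta\le1/3$, with $m\ge C((\sqrt L/\eps)^p+L/\log L)$ queries and Gaussian test vectors, the output satisfies $|t-\tr(A)|\le\eps\|A\|_p$ with probability at least $1-\delta$. The constant $C$ depends only on the fractions.
\end{corollary}

We outline the argument here and give the proofs in Appendix~\ref{app:upper}. The proof in~\cite{JPWZ21} asks the low-rank approximation to be within a constant factor of the best one. With $m$ queries that event can fail with probability $e^{-O(m)}$, so a better bound must account for poor approximations too.

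The quality of the approximation is governed by the pseudoinverse of a wide Gaussian matrix. Its norm exceeds the typical value by a factor $\tau$ with probability at most $(C/\tau)^d$. At confidence $1-e^{-x}$ this allows a factor of about $e^{x/d}$. Multiplying the usual error $\sqrt x/m^{1/p}$ by this factor would gain nothing in the critical range. However, only a few singular values can be large at the same time.

\begin{lemma}[Few outliers]\label{lem:outliers}
Let $d\ge\max\{4,\beta m\}$ and $d+2\le s\le m$. Let $\Omega$ be a $j\times s$ standard Gaussian matrix with $1\le j\le s-d$, and put $\tau=\max\{1,\sqrt m\,\|\Omega^\dagger\|_{\op}\}$. Then:
\begin{enumerate}
\item[(a)] $\E\,\tau^d\le C_\beta^{\,d}$.
\item[(b)] For every $x>0$, with probability at least $1-e^{-x}$, at most $C_\beta x/m$ singular values of $\Omega^\dagger$ exceed $C_\beta/\sqrt m$.
\end{enumerate}
\end{lemma}

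When $x=O(m\log m)$ there are only $O(\log m)$ outliers. Their effect on the Frobenius norm of the residual is additive, and Hutchinson's estimator absorbs it. This produces the second term of Theorem~\ref{thm:upper}.

For Theorem~\ref{thm:sharp} we make $d$ as large as possible by taking $r$ and $\ell$ to be small fractions of $m$. Algorithm~\ref{alg:ad} then spends almost every query on $S$, so $d\approx m$. Algorithm~\ref{alg:na} divides its queries between $S$ and $R$, so $d\approx m/2$. The next section shows that no sketch can avoid this loss.

Some condition on the test vectors is necessary. Suppose that the $m$ queries are independent uniform sign vectors and $A=(e_1-e_2)(e_1-e_2)^T$. Then all responses vanish with probability $2^{-m}$, and in that event $A$ cannot be told apart from $0$. Such an algorithm needs $\Omega(L)$ queries.

\section{Lower Bounds}
\label{sec:lower}

We bound the failure probability from below in two ways, one for each term of Theorem~\ref{thm:order}. Both arguments add a PSD matrix to the input inside the block that the algorithm has not seen. This changes the trace and leaves the output unchanged. The proofs are in Appendix~\ref{app:lower}.

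\subsection{Case 1: Fluctuations of the Unseen Block}
\label{sec:case1}

\begin{theorem}\label{thm:bulk}
Let $\eps\le1/2$ and $1\le m\le n/2$. Every $(\eps,\delta)$-correct $m$-query algorithm, adaptive or not, has $\delta\ge c\exp(-C\eps^2m^{2/p})$, for absolute constants $c,C$.
\end{theorem}

The input is a Wishart matrix of dimension $2m$. Given the responses, its trace is a known number plus a Gamma variable with standard deviation of order $m$. The permitted error is of order $\eps m^{1+1/p}$. A Wishart matrix is always PSD, so no relation between $\eps$ and $\delta$ is needed.

\subsection{Case 2: A Hidden Eigenvalue}

\begin{theorem}\label{thm:spike}
Let $\eps\le1/2$ and $1\le m<n$, and put $\rho=1+\eps(m+1)^{1/p}$. Every $(\eps,\delta)$-correct $m$-query algorithm has
\[
\delta\ge(28\rho)^{-(m+1)}.
\]
If the algorithm is non-adaptive, then also
\[
\delta\ge 88^{-(m+1)}\rho^{-m/2}.
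\]
\end{theorem}

The proof compares volumes in dimension $N=m+1$. The input is uniform among the PSD matrices with $\lambda_1=O(\rho)$ and $\lambda_2\le1$. After $m$ queries there is one unseen direction $w$. The map $A\mapsto A+4\rho\, ww^T$ preserves volume, even though $w$ depends on $A$. It follows that the set of inputs on which the algorithm errs has at least half the volume of $\{0\preceq A\preceq I\}$. That is at least a $(C\rho)^{-N}$ fraction of all inputs.

For a sketch, $w$ is fixed in advance. A large eigenvalue then cannot be measured when its eigenvector lies within an angle of about $\rho^{-1/2}$ of $w$. This happens with probability $\rho^{-m/2}e^{-O(m)}$.

The same method handles coarse approximations.

\begin{proposition}\label{prop:large}
Let $p=1$, $\eps\in[1/2,1)$ and $\delta\le1/3$, and put $\kappa=(1+\eps)/(1-\eps)$. Then both $\qad$ and $\qna$ are $\Theta(\min\{n,\,1+L/\log(\kappa L)\})$.
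\end{proposition}

\section{Conclusion}

The matrix-vector complexity of estimating the trace of a PSD matrix to relative error $\eps$ is now known up to absolute constants for every $n$, every $\eps\in(0,1)$ and every $\delta\le1/3$. In the regime where the cost is driven by the failure probability, it is known up to a factor $1+o(1)$, and in large dimension a sketch needs twice as many queries as an adaptive algorithm. We have not determined the leading constant when the term $\sqrt L/\eps$ dominates, or whether adaptivity changes that constant.

\appendix

\section{Basic Facts about Gaussian Matrices and Matrix Integrals}
\label{app:facts}

\begin{fact}[Gaussian concentration~\cite{Led01}]\label{fact:conc}
Let $f$ be $a$-Lipschitz for the Frobenius norm and let $G$ be standard Gaussian. If $\mu$ is the mean or a median of $f(G)$, then $\Pr[f(G)>\mu+a\sqrt{2x}]\le e^{-x}$ for all $x>0$.
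\end{fact}

\begin{fact}[{\cite[Propositions 10.1 and 10.4]{HMT11}}]\label{fact:hmt}
If $M$ is fixed and $S$ is standard Gaussian with $s$ columns, then
\[
\E\|MS\|_F^2=s\|M\|_F^2,\qquad \E\|MS\|_{\op}\le\|M\|_F+\sqrt s\,\|M\|_{\op}.
\]
If $\Omega$ is an $(s-d)\times s$ standard Gaussian matrix with $s-d\ge2$ and $d\ge4$, then for all $y\ge1$,
\[
\Pr\Big[\|\Omega^\dagger\|_{\op}\ge\frac{e\sqrt s}{d+1}\,y\Big]\le y^{-(d+1)}.
\]
\end{fact}

\begin{fact}[Hanson--Wright inequality~\cite{RV13}, applied to $\ell^{-1}I_\ell\otimes M$]\label{fact:hw}
For every square matrix $M$ and $x>0$, with probability at least $1-2e^{-x}$,
\[
|H_\ell(M)-\tr(M)|\le C\Big(\sqrt{x/\ell}\,\|M\|_F+(x/\ell)\|M\|_{\op}\Big).
\]
\end{fact}

\begin{fact}[{Matrix integrals~\cite[Sections 3.2 and 3.3]{Mui82}}]\label{fact:int}
\leavevmode
\begin{enumerate}
\item[(a)] If $W$ is an $N\times(N+1)$ standard Gaussian matrix, then $\frac12WW^T$ has density proportional to $e^{-\tr A}$ on the PSD cone of $\Sym_N$.
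\item[(b)] The ordered eigenvalues map $\vol$ on $\Sym_N$ to the measure $c_N\prod_{i<j}(\lambda_i-\lambda_j)\,d\lambda$, where $c_N=\prod_{j=1}^N\pi^{j/2}/\Gamma(j/2)$.
\item[(c)] Let $\Gamma_m(a)=\pi^{m(m-1)/4}\prod_{i=0}^{m-1}\Gamma(a-i/2)$. For $a,b>(m-1)/2$,
\[
\int_{0\prec B\prec I_m}\det(B)^{a-\frac{m+1}2}\det(I-B)^{b-\frac{m+1}2}\,dB=\frac{\Gamma_m(a)\Gamma_m(b)}{\Gamma_m(a+b)}.
\]
\end{enumerate}
\end{fact}

We also use Mirsky's inequality $\sum_i(\sigma_i(X)-\sigma_i(Y))^2\le\|X-Y\|_F^2$ for singular values, and the optimality of the truncated SVD in both the operator and the Frobenius norm.

\section{An Improved Analysis of \texttt{Hutch++} and \texttt{NA-Hutch++}}
\label{app:upper}

\paragraph{Roadmap.} We first prove Lemma~\ref{lem:outliers}. Lemma~\ref{lem:step} then bounds the error introduced by one Gaussian sketch. Applying it to $S$, and for Algorithm~\ref{alg:na} also to $R$, gives Theorem~\ref{thm:upper}. We finish by choosing parameters. In this appendix, constants may depend on $\beta$.

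\begin{proof}[Proof of Lemma~\ref{lem:outliers}]
Put $K=e/\beta$, so that $e\sqrt s/(d+1)\le K/\sqrt m$. Append independent Gaussian rows to $\Omega$ until it has $s-d$ rows. This cannot increase the least singular value, so Fact~\ref{fact:hmt} gives
\begin{equation}\label{eq:tail}
\Pr\big[\sqrt m\,\|\Omega^\dagger\|_{\op}\ge Ky\big]\le y^{-(d+1)}\qquad(y\ge1).
\end{equation}
Hence $\E(\tau/K)^d\le1+\int_1^\infty d\,y^{-2}\,\mathrm{d}y=1+d\le2^d$, which proves (a).

For (b), let $\mathcal G$ be the closed set of $j\times s$ matrices whose least singular value is at least $\sqrt m/(2K)$. By~\eqref{eq:tail} with $y=2$, we have $\Pr[\Omega\in\mathcal G]>1/2$. The Frobenius distance from $\Omega$ to $\mathcal G$ is therefore a $1$-Lipschitz function with median $0$. By Fact~\ref{fact:conc}, with probability at least $1-e^{-x}$ there is $\Omega_0\in\mathcal G$ with $\|\Omega-\Omega_0\|_F^2\le2x$.

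Let $J$ be the number of singular values of $\Omega$ below $\sqrt m/(4K)$. Mirsky's inequality gives $Jm/(16K^2)\le2x$. So at most $32K^2x/m$ singular values of $\Omega^\dagger$ exceed $4K/\sqrt m$.
\end{proof}

For the next two proofs fix $x\ge1$ and write
\[
u=1+\frac xm,\qquad \nu(M)=\max\Big\{\|M\|_{\op},\ \frac{\|M\|_F}{\sqrt m}\Big\}.
\]

\begin{lemma}[Error of one sketch]\label{lem:step}
Let $j,d,s,m$ be as in Lemma~\ref{lem:outliers}. Fix a matrix $M$ with $n$ columns and a matrix $V\in\R^{n\times j}$ with orthonormal columns. Let $S\in\R^{n\times s}$ be standard Gaussian, $\Omega=V^TS$ and $\tau=\max\{1,\sqrt m\|\Omega^\dagger\|_{\op}\}$. With probability at least $1-3e^{-x}$, every matrix $Y$ with $s$ columns such that $\|Y\|_{\op}\le2\|MS\|_{\op}$ and $\|Y\|_F\le2\|MS\|_F$ satisfies
\[
\|Y\Omega^\dagger\|_F\le C\big(\|M\|_F+u\tau\,\nu(M)\big),\qquad \nu(Y\Omega^\dagger)\le Cu\tau\,\nu(M).
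\]
\end{lemma}

\begin{proof}
Both norms of $MS$ are $\|M\|_{\op}$-Lipschitz functions of $S$. By Facts~\ref{fact:conc} and~\ref{fact:hmt}, with probability at least $1-2e^{-x}$,
\[
\|MS\|_{\op}\le(2\sqrt m+\sqrt{2x})\,\nu(M)\le4\sqrt{mu}\,\nu(M),\qquad
\|MS\|_F\le\sqrt m\,\|M\|_F+\sqrt{2x}\,\nu(M).
\]
The matrix $\Omega$ is standard Gaussian. By Lemma~\ref{lem:outliers}(b), with probability at least $1-e^{-x}$ its SVD gives a splitting $\Omega^\dagger=T_0+T_1$ with
\[
\|T_0\|_{\op}\le C/\sqrt m,\qquad \rank(T_1)\le Cu,\qquad \|T_1\|_{\op}\le\tau/\sqrt m .
\]
Suppose that all these events hold. Then $\|Y\Omega^\dagger\|_{\op}\le8\sqrt u\,\tau\nu(M)$, and
\[
\|Y\Omega^\dagger\|_F\le\|Y\|_F\|T_0\|_{\op}+\|Y\|_{\op}\|T_1\|_F
\le C\big(\|M\|_F+\sqrt u\,\nu(M)\big)+Cu\tau\,\nu(M).
\]
Both claims follow, since $u,\tau\ge1$ and $\|M\|_F\le\sqrt m\,\nu(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
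Let the columns of $V$ be the leading $\min\{k,n\}$ right singular vectors of $A$. Put $A_1=AVV^T$, $A_2=A-A_1$ and $\nu_0=\nu(A_2)$. We have $\|A_2\|_{\op}\le k^{-1/p}\|A\|_p$ and
\[
\|A_2\|_F^2\le\|A_2\|_{\op}^{2-p}\|A\|_p^p\le k^{1-2/p}\|A\|_p^2 .
\]
Since $\beta m\le k\le m$, this gives
\begin{equation}\label{eq:nu}
\nu_0\le k^{-1/p}\|A\|_p\le\beta^{-1}m^{-1/p}\|A\|_p .
\end{equation}

\emph{Step 1: the range sketch.} Let $P=I-QQ^T$, $F=PA$ and $\Omega=V^TS$. Almost surely $\Omega\Omega^\dagger=I$, so $A_1=A_1S\,\Omega^\dagger V^T$. Therefore
\[
F=PA_2+Y\Omega^\dagger V^T,\qquad\text{where } Y=PA_1S=PAS-PA_2S .
\]
The matrix $PAS$ is the error of a best approximation to $AS$ of rank at most $r$, and $\rank(A_1S)\le k\le r$. Thus $\|PAS\|\le\|AS-A_1S\|=\|A_2S\|$ in both norms, and so $\|Y\|\le2\|A_2S\|$ in both norms.

Apply Lemma~\ref{lem:step} with $M=A_2$, and write $\tau_1$ for its $\tau$. With probability at least $1-3e^{-x}$,
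\begin{equation}\label{eq:F}
\|F\|_F\le C(\|A_2\|_F+u\tau_1\nu_0),\qquad \nu(F)\le Cu\tau_1\nu_0 .
\end{equation}

\emph{Step 2: the residual.} For Algorithm~\ref{alg:ad} put $\Delta=PAP=FP$ and $\tau_2=1$. For Algorithm~\ref{alg:na} put $\Delta=A-\widetilde A$. In both cases $\Delta$ is independent of $G$, and
\[
t-\tr(A)=H_\ell(\Delta)-\tr(\Delta).
\]

Consider Algorithm~\ref{alg:na}, and condition on $S$. If $Q$ has no columns, then $\Delta=F$ and we put $\tau_2=1$. Otherwise $Q$ has at most $r\le s'-d$ columns, and $(R^TQ)^\dagger R^TQ=I$ almost surely. Using $A=QQ^TA+F$ and $(AR)^T=R^TA$, we get
\[
\Delta=F-Q(R^TQ)^\dagger R^TF,\qquad\text{that is,}\qquad \Delta^T=F^T-(F^TR)(Q^TR)^\dagger Q^T .
\]
Apply Lemma~\ref{lem:step} with $(M,V,S,Y)$ replaced by $(F^T,Q,R,F^TR)$, and write $\tau_2$ for its $\tau$. Combining this with~\eqref{eq:F}, we find for both algorithms that, with probability at least $1-6e^{-x}$,
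\begin{equation}\label{eq:Delta}
\|\Delta\|_F\le C(\|A_2\|_F+u^2\tau_1\tau_2\nu_0),\qquad \|\Delta\|_{\op}\le Cu^2\tau_1\tau_2\nu_0 .
\end{equation}

\emph{Step 3: the outlier factors.} Lemma~\ref{lem:outliers}(a) gives $\E\tau_1^d\le C^d$ and $\E[\tau_2^d\mid S]\le C^d$. Since $\tau_1$ is a function of $S$, we have $\E(\tau_1\tau_2)^d\le C^{2d}$. By Markov's inequality, $\tau_1\tau_2\le C^2e^{x/d}$ with probability at least $1-e^{-x}$.

\emph{Step 4: Hutchinson's estimator.} We have $x/\ell\le u/\beta$ and $\sqrt{x/\ell}\,\|A_2\|_F\le\sqrt{x/\beta}\,\nu_0$. Apply Fact~\ref{fact:hw} conditionally on $\Delta$, and use~\eqref{eq:Delta} and Step 3. With probability at least $1-9e^{-x}$,
\[
|t-\tr(A)|\le C\nu_0\big(\sqrt x+u^3e^{x/d}\big).
\]
Replacing $x$ by $x+3$ lowers the failure probability to at most $e^{-x}$ and changes the right side by at most a constant factor. The theorem follows from~\eqref{eq:nu}.
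\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:published}]
\texttt{Hutch++} is Algorithm~\ref{alg:ad} with $r=s$. To identify \texttt{NA-Hutch++}, take $r=s<s'$ in Algorithm~\ref{alg:na} and write $AS=QT$, where $T$ has full row rank. Almost surely $R^TQ$ has full column rank. Then $(R^TAS)^\dagger=T^\dagger(R^TQ)^\dagger$, and so
\[
\widetilde A=AS(R^TAS)^\dagger(AR)^T .
\]
This is the transpose of the approximation $AR(S^TAR)^\dagger(AS)^T$ used in~\cite{MMMW21,JPWZ21}. Transposition changes neither $\tr$ nor $H_\ell$, so the outputs agree.

Take $k=\lfloor s/2\rfloor$. Take $d=s-k$ for \texttt{Hutch++}, and $d=\min\{s-k,s'-s\}$ for \texttt{NA-Hutch++}. Once $m$ exceeds a constant, the hypotheses of Theorem~\ref{thm:upper} hold with $\beta$ depending only on the fractions. Since $(1+y)^3\le e^{3y}$, the choice $x=L$ gives
\[
|t-\tr(A)|\le C_1m^{-1/p}\big(\sqrt L+e^{C_2L/m}\big)\|A\|_p
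\]
with probability at least $1-\delta$. If $m\ge2C_2L/\log L$, then $e^{C_2L/m}\le\sqrt L$. If also $m\ge(2C_1\sqrt L/\eps)^p$, the right side is at most $\eps\|A\|_p$.
\end{proof}

Together with $\qad\le\qna\le n$, this proves the upper bound in Theorem~\ref{thm:order}.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sharp}]
Put $\Lambda=\log(\eps L^{1/p})$. The hypothesis forces $L\to\infty$. It also gives $(\sqrt L/\eps)^p\le L$ eventually, which means $\eps L^{1/p}\ge\sqrt L$. Hence eventually
\begin{equation}\label{eq:Lambda}
\tfrac12\log L\le\Lambda\le\log L .
\end{equation}
Fix $\beta\in(0,1/10)$. Let $\gamma=1$ for Algorithm~\ref{alg:ad} and $\gamma=2$ for Algorithm~\ref{alg:na}, and set
\[
m=\Big\lceil\frac{\gamma L}{(1-4\beta)^2\Lambda}\Big\rceil,\qquad k=r=\ell=\lceil\beta m\rceil .
\]
Take $s=m-2k$ in Algorithm~\ref{alg:ad}, and $s=s'=\lfloor(m-k)/2\rfloor$ in Algorithm~\ref{alg:na}. Put $d=s-k$. For large $L$ the hypotheses of Theorem~\ref{thm:upper} hold and $d\ge(1-4\beta)m/\gamma$. Therefore $L/d\le(1-4\beta)\Lambda$.

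Apply the theorem with $x=L$. Since $m\ge L/\Lambda\ge L/\log L$, the hypothesis gives $m^{-1/p}\sqrt L=o(\eps)$. For the other term, \eqref{eq:Lambda} gives
\[
m^{-1/p}\Big(1+\frac Lm\Big)^3e^{L/d}\le\Big(\frac\Lambda L\Big)^{1/p}(1+\Lambda)^3\,\eps L^{1/p}e^{-4\beta\Lambda}\le\eps\,(1+\log L)^4L^{-2\beta}=o(\eps).
\]
So $m$ queries eventually suffice. Since $\beta$ was arbitrary and $n$ queries always suffice, the upper bounds follow.
\end{proof}

\section{Lower Bounds}
\label{app:lower}

We begin with three standard reductions, each of which preserves non-adaptivity.
\begin{itemize}
\item Padding the input with zeros turns an algorithm for dimension $n$ into one for any dimension $N\le n$.
\item Given a distribution on PSD inputs, Fubini's theorem provides a seed for which the algorithm errs with probability at most $\delta$ under that distribution. So we may assume that it is deterministic.
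\item If $m<N$, we may assume that it makes exactly $m$ orthonormal queries. Orthogonalize each query against the earlier ones, and use an arbitrary new direction when a query is redundant or missing.
\end{itemize}

\begin{lemma}[Coordinates adapted to an algorithm]\label{lem:coords}
Consider a deterministic algorithm that makes $m<N$ orthonormal queries to $A\in\Sym_N$. There is a Borel bijection $A\mapsto(y,X)$ from $\Sym_N$ onto the product of a Euclidean space and $\Sym_{N-m}$, with the following properties. It preserves Lebesgue measure. The output depends only on $y$. There is an orthogonal matrix $U(y)$ such that
\[
U(y)^TA\,U(y)=\begin{pmatrix}A_{11}(y)&A_{21}(y)^T\\A_{21}(y)&X\end{pmatrix},
\]
where $U$, $A_{11}$ and $A_{21}$ are Borel functions of $y$ alone.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ is trivial. Let $U_1$ be an orthogonal matrix whose first column is the first query, and write
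\[
U_1^TAU_1=\begin{pmatrix}a&b^T\\b&A'\end{pmatrix}.
\]
Conjugation by $U_1$ is a linear isometry of $\Sym_N$, so $A\mapsto(a,b,A')$ preserves Lebesgue measure. The first response is equivalent to $(a,b)$.

In the basis $U_1$, each later query has the form $(0,v)$ and receives the response $(b^Tv,A'v)$. For fixed $(a,b)$, the rest of the run is thus a deterministic algorithm that makes $m-1$ orthonormal queries to $A'$. Let $(y',X)$ and $U'$ be given by the induction hypothesis for this algorithm. Put $y=(a,b,y')$ and $U=U_1\operatorname{diag}(1,U')$.

We complete all bases by applying Gram--Schmidt to the standard basis, so these maps are jointly Borel in $(a,b,A')$. By Fubini's theorem, $A\mapsto(y,X)$ preserves Lebesgue measure.
\end{proof}

\begin{lemma}[Two inputs with one output]\label{lem:pair}
Let $\eps\in(0,1)$, $H\succeq0$ and $\tr(H)>\frac{2\eps}{1-\eps}\|A\|_p$. Then no number is a valid output for both $A$ and $A+H$. For $\eps\le1/2$ it suffices that $\tr(H)>4\eps\|A\|_p$.
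\end{lemma}

\begin{proof}
A common valid output would give $\tr(H)\le\eps\|A\|_p+\eps\|A+H\|_p\le2\eps\|A\|_p+\eps\tr(H)$.
\end{proof}

Below, $\cE$ denotes the set of inputs, within the support of the chosen distribution, on which the deterministic algorithm errs.

\subsection{Case 1: Fluctuations of the Unseen Block}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Let $N=2m$, and draw $A$ with density proportional to $e^{-\tr A}$ on the PSD cone of $\Sym_N$. By Fact~\ref{fact:int}(a), $\E\|A\|_F^2=N(N+1)^2/2\le2N^3$. Hence
\[
\E\|A\|_p\le N^{1/p-1/2}\,\E\|A\|_F\le\sqrt2\,N^{1+1/p}.
\]

Use the coordinates of Lemma~\ref{lem:coords}, and put $\Sigma=X-A_{21}A_{11}^{-1}A_{21}^T\in\Sym_m$. For fixed $y$ this is a translation of $X$. We have $A\succ0$ exactly when $A_{11}(y)\succ0$ and $\Sigma\succ0$. Also, $\tr(A)$ is a function of $y$ plus $\tr(\Sigma)$. So $\Sigma$ is independent of $y$ and has density proportional to $e^{-\tr\Sigma}$ on the PSD cone of $\Sym_m$.

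This cone has dimension $D=m(m+1)/2$. In polar coordinates, $Z=\tr(\Sigma)$ has the Gamma density $f(z)=z^{D-1}e^{-z}/\Gamma(D)$ and is independent of $\xi=(y,\Sigma/Z)$. Write $A=A(\xi,Z)$. For $h>0$, the matrices $A(\xi,z)$ and $A(\xi,z+h)$ give the same output, and their difference is PSD with trace $h$.

Let $c_0=\inf_{D\ge1}\Pr[D\le Z\le D+\sqrt D]$. Each of these probabilities is positive, and they have a positive limit by the central limit theorem. So $c_0>0$. By Markov's inequality, the event
\[
\cB=\big\{D\le Z\le D+\sqrt D,\quad \|A\|_p\le(3/c_0)N^{1+1/p}\big\}
\]
has probability at least $c_0/2$. Put $h=(15/c_0)\,\eps N^{1+1/p}$. By Lemma~\ref{lem:pair}, for each $(\xi,z)\in\cB$ at least one of $A(\xi,z)$ and $A(\xi,z+h)$ lies in $\cE$.

For $z\in[D,D+\sqrt D]$, the inequality $\log(1+a)\ge a-a^2/2$ gives
\[
\log\frac{f(z+h)}{f(z)}\ge-\frac{h(z-D+1)}z-\frac{(D-1)h^2}{2z^2}\ge-\frac{2h}{\sqrt D}-\frac{h^2}{2D}\ge-2-\frac{h^2}D .
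\]
Changing variables from $z$ to $z+h$, we obtain
\[
\frac{c_0}2\le\Pr[\cE]+\Pr\big[\cB\text{ and }A(\xi,Z+h)\in\cE\big]\le\big(1+e^{2+h^2/D}\big)\delta .
\]
Since $h^2/D\le C\eps^2m^{2/p}$, the theorem follows.
\end{proof}

\subsection{Case 2: A Hidden Eigenvalue}

Let $N=m+1$. For $T\ge1$ define
\[
\cK(T)=\{A\in\Sym_N:\ A\succeq0,\ \lambda_1(A)\le T,\ \lambda_2(A)\le1\}.
\]
Let $v_j$ be the volume of $\{B\in\Sym_j:0\preceq B\preceq I\}$, so that $\vol\cK(1)=v_N$. Let $\omega_j$ be the volume of the unit ball in $\R^j$.

\begin{lemma}[Three volumes]\label{lem:vol}
For $m\ge1$ and $T\ge1$,
\[
\vol\cK(T)\le\tfrac12\omega_Nv_mT^N,\qquad
v_N\ge\tfrac12\omega_Nv_m(2e)^{-m},\qquad
\int_{0\preceq B\preceq I_m}\det(B)^{1/2}\,dB\ge4^{-N}v_m .
\]
\end{lemma}

\begin{proof}
In Fact~\ref{fact:int}(b) we have $c_N/c_m=\pi^{N/2}/\Gamma(N/2)=N\omega_N/2$. On $\cK(T)$, the factors involving $\lambda_1$ satisfy $\prod_{j\ge2}(\lambda_1-\lambda_j)\le\lambda_1^m$. Integrating $\lambda_1$ over $[0,T]$ gives $\vol\cK(T)\le c_N(T^N/N)(v_m/c_m)$, which is the first bound.

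For $\lambda\in[0,1]$ we have
\[
\int_0^1\log|z-\lambda|\,dz=\lambda\log\lambda+(1-\lambda)\log(1-\lambda)-1\ge-\log(2e).
\]
By Jensen's inequality, $\int_0^1\prod_{i=1}^m|z-\lambda_i|\,dz\ge(2e)^{-m}$ for all $\lambda_1,\dots,\lambda_m\in[0,1]$. Integrating over unordered eigenvalues, we get
\[
v_N=\frac{c_N}{N!}\int_{[0,1]^N}\prod_{i<j}|\lambda_i-\lambda_j|\,d\lambda\ge\frac{c_N}{N!}\,(2e)^{-m}\,\frac{m!\,v_m}{c_m},
\]
which is the second bound.

Finally, $\det(B)^{1/2}\ge\det(B)$ on the domain of integration. Apply Fact~\ref{fact:int}(c) with $b=(m+1)/2$, once with $a=b+1$ and once with $a=b$. The ratio is
\[
\frac1{v_m}\int_{0\preceq B\preceq I_m}\det(B)\,dB=\prod_{i=0}^{m-1}\frac{m+1-i}{2m+2-i}=(m+2)\binom{2m+2}{m+1}^{-1}\ge4^{-N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spike}]
\emph{Adaptive algorithms.} Let $\eps\in(0,1)$ for now, and take any $\theta>\frac{2\eps}{1-\eps}N^{1/p}$. Draw $A$ uniformly from $\cK(1+\theta)$.

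In the coordinates of Lemma~\ref{lem:coords}, $X$ is a scalar. The map $\Phi:(y,X)\mapsto(y,X+\theta)$ preserves both volume and the output. In terms of matrices, $\Phi(A)=A+\theta ww^T$, where $w$ is the last column of $U(y)$.

Let $A\in\cK(1)$. Then $\Phi(A)$ is PSD and $\lambda_1(\Phi(A))\le1+\theta$. By interlacing, $\lambda_2(\Phi(A))\le\lambda_1(A)\le1$. So both $A$ and $\Phi(A)$ lie in $\cK(1+\theta)$. Since $\|A\|_p\le N^{1/p}$, Lemma~\ref{lem:pair} shows that one of them lies in $\cE$.

Thus $\cK(1)\subseteq\cE\cup\Phi^{-1}(\cE)$, and $\vol\cE\ge v_N/2$. By Lemma~\ref{lem:vol},
\begin{equation}\label{eq:adaptive}
\delta\ge\frac{v_N}{2\vol\cK(1+\theta)}\ge\frac{(2e)^{-m}}{2(1+\theta)^N}\ge\big(2e(1+\theta)\big)^{-N}.
\end{equation}
For $\eps\le1/2$ we may take $\theta=4\rho$. Then $2e(1+\theta)\le10e\rho\le28\rho$, which proves the first claim.

\emph{Non-adaptive algorithms.} Draw $A$ uniformly from $\cK(11\rho)$. This distribution is invariant under orthogonal conjugation. After fixing the seed, we may therefore assume that the queries are $e_1,\dots,e_m$. Let $\cB$ be the set of matrices
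\[
A=\begin{pmatrix}B&b\\b^T&z\end{pmatrix}\qquad\text{with}\qquad 0\prec B\preceq I_m,\quad b^TB^{-1}b\le\rho,\quad \rho\le z\le2\rho .
\]
Let $\Phi$ add $8\rho$ to $z$. It preserves volume and the output.

For $A\in\cB$, the matrices $A$ and $\Phi(A)$ are PSD, because their Schur complements are nonnegative. Both have $\lambda_2\le\lambda_1(B)\le1$ by interlacing.

To bound their norms, write $A=WW^T$, where $W$ consists of a block $W_1$ of $m$ rows and a last row $g^T$. Then $A$ has the same eigenvalues as $W^TW=W_1^TW_1+gg^T$, where $W_1W_1^T=B$ and $\|g\|^2=z$. Hence $\|A\|_{\op}\le1+z$ and $\|A\|_p\le N^{1/p}+z$. It follows that $A$ and $\Phi(A)$ lie in $\cK(11\rho)$, and that
\[
4\eps\|A\|_p\le4\eps N^{1/p}+8\eps\rho<8\rho .
\]
By Lemma~\ref{lem:pair}, $\cB\subseteq\cE\cup\Phi^{-1}(\cE)$, so $\vol\cE\ge\frac12\vol\cB$.

For fixed $B$, the vector $b$ ranges over an ellipsoid of volume $\omega_m\rho^{m/2}\det(B)^{1/2}$, and $z$ ranges over an interval of length $\rho$. Lemma~\ref{lem:vol} now gives
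\[
\delta\ge\frac{\vol\cB}{2\vol\cK(11\rho)}\ge\frac{\rho^{1+m/2}\,\omega_m4^{-N}v_m}{\omega_Nv_m(11\rho)^N}=\frac{\omega_m}{\omega_N}\,44^{-N}\rho^{-m/2}.
\]
The unit ball of $\R^N$ lies in a cylinder of height $2$ over the unit ball of $\R^m$. So $\omega_N\le2\omega_m$, and the second claim follows.
\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:order}]
Let $m=\qad\ge1$. By Theorem~\ref{thm:bulk}, either $m>n/2$ or $C\eps^2m^{2/p}\ge L-\log(1/c)$. So there is an absolute constant $\delta_0>0$ such that, for $\delta\le\delta_0$,
\begin{equation}\label{eq:first}
m=\Omega\big(\min\{n,(\sqrt L/\eps)^p\}\big).
\end{equation}
If $\delta_0<\delta\le1/3$, the median of a constant number of independent runs fails with probability at most $\delta_0$. Hence \eqref{eq:first} holds in this range too.

Next suppose that $m<n$. Theorem~\ref{thm:spike} with $\rho\le1+N$ gives $L\le N\log(28(1+N))$, where $N=m+1\le2m$. Thus either $N>L$ or $N\ge L/\log(56L)$. In all cases $m=\Omega(\min\{n,L/\log L\})$. Averaging this bound with~\eqref{eq:first} completes the proof.
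\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp}]
Let $m$ be $\qad$ or $\qna$, and let $\Lambda=\log(\eps L^{1/p})$. There is nothing to prove if $m\ge\min\{n,2L/\Lambda\}$. Otherwise $m<n$, and \eqref{eq:Lambda} gives $m+1\le L$ for large $L$. Then $\log\rho\le\log(1+e^\Lambda)\le\Lambda+1$. Theorem~\ref{thm:spike} yields
\[
L\le(m+1)(\Lambda+5)\quad\text{if } m=\qad,\qquad L\le\tfrac12(m+1)(\Lambda+10)\quad\text{if } m=\qna .
\]
Both $\Lambda$ and $L/\Lambda$ tend to infinity, so the lower bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
For the lower bound, suppose that $1\le m<n$. Since $2\eps/(1-\eps)=\kappa-1$, we may take $\theta=\kappa N$ in~\eqref{eq:adaptive}. This gives $L\le N\log(4e\kappa N)$. So either $N>L$ or $N\ge L/\log(4e\kappa L)$, and in both cases $m=\Omega(1+L/\log(\kappa L))$.

For the upper bound, Theorem~\ref{thm:order} with $\eps=1/2$ gives $\qna=O(L/\log L)$. This suffices when $\kappa\le\max\{e^4,L\}$.

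Otherwise, output $(1-\eps)\sqrt\kappa\,H_m(A)$. This is valid if $A=0$, or if the ratio $Z=H_m(A)/\tr(A)$ lies in $[\kappa^{-1/2},\kappa^{1/2}]$. The variable $Z$ is a convex combination of variables distributed as $\chi^2_m/m$. By Jensen's inequality, its moment generating function is at most that of $\chi^2_m/m$. The Chernoff bound therefore shows that $\Pr[Z\le a]$ for $a<1$, and $\Pr[Z\ge a]$ for $a>1$, are each at most $(ae^{1-a})^{m/2}$.

For $a=\kappa^{\pm1/2}$ we have $ae^{1-a}\le e\kappa^{-1/2}\le\kappa^{-1/4}$. The failure probability is thus at most $2\kappa^{-m/8}$, and $m=\lceil8(L+1)/\log\kappa\rceil$ queries suffice. Since $\kappa>L$, this is $O(1+L/\log(\kappa L))$.
\end{proof}

\end{document}
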